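# Infinitesimal Rigidity Characterizes Angle Fixability and Angle-Based Network Localization in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angle-based localization seeks the shape of a network from the unsigned angles between adjacent edges. Each sensor sees its neighbors only up to an unknown rotation and reflection, and uniqueness of the shape has been known only for generic or specially structured frameworks. This paper proves that a framework in the plane is determined up to similarity by its angles if and only if it is infinitesimally rigid, with no assumption on the graph or the configuration. This settles a conjecture of Huang and Jing. The proof shows that the shape can be read from the kernel of a matrix known to the sensors. As an application, a linear distributed protocol is given that converges globally and exponentially on every localizable network whose anchors can orient themselves. Both results are sharp in a computational sense: deciding uniqueness is coNP-hard in every dimension $d\ge3$, and also in the plane when the anchors are unrestricted.

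## 1. Introduction

Network localization [2] and formation control [16] both depend on recovering a shape from measurements between neighbors. Rigidity theory describes when the measurements suffice, and it has been developed for distances [1], bearings [23], and angles [6, 14].

For distances, local and global uniqueness are far apart. Infinitesimal rigidity is a rank condition, whereas global rigidity needs additional edges [12], and finding a realization is NP-hard [20]. For bearings the two notions coincide and localization is linear [23, 24], but the sensors need a common coordinate frame. Signed angles retain the equivalence without a common frame, provided that all sensors agree on the sense of rotation [10].

Unsigned angles require no such agreement, at the price of one unknown reflection per sensor. Jing et al. [14] showed that infinitesimal angle, bearing, and distance rigidity agree in the plane. Jing, Wan, and Dai [13] showed that angles fix a shape exactly when the framework is both infinitesimally and globally angle rigid. They verified this for bilateration orderings and formulated localization as a rank-constrained semidefinite program. Huang and Jing [10, Section III-B] recorded the conjecture that infinitesimal angle rigidity alone implies global angle rigidity.

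Recently, Huang, Jing, Zhao, and Song [11] proved this implication for generic configurations and for cycle compatible frameworks, and left the remaining configurations open. Their globally convergent protocol covers a class of planar Laman graphs assembled from 3- and 4-cycles. For other generic Laman frameworks they outline a search over signs along cycles. Related methods need triangular constraints [15] or have local convergence guarantees [19]. Hardness of angle-based embedding was known under additional unit-disk constraints [4].

This paper avoids the unknown reflections altogether. The equation stating that a motion preserves the length of an edge involves only the components of two velocities along that edge. Each endpoint can evaluate its own component in its own frame. The sensors therefore know the *distance* rigidity matrix in local coordinates, although they measure no distance. If the framework is infinitesimally rigid, the kernel consists of the translations and rotations, and these reveal every frame and every position.

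The main contributions are as follows.

- (i) Angle fixability in the plane is equivalent to infinitesimal rigidity at every configuration, and it can be tested by the rank of a matrix of measured cosines; see Theorem 3.3. Sufficiency holds in every dimension; see Theorem 3.2.
- (ii) A linear distributed protocol localizes every localizable network with self-orienting anchors, with an explicit rate and noise bound. A second protocol handles fixable frameworks with any non-collinear anchors; see Theorems 4.4 and 4.6.
- (iii) The corresponding decision problems are coNP-hard in dimension $d\ge 3$ and for unrestricted anchors; see Theorems 3.6 and 4.3.

Section 2 formulates the problems. Section 3 studies angle fixability, and Section 4 treats localization. Section 5 gives an example, and Section 6 concludes. Proofs are in the appendices.

*Notations:* $\mathcal G=(\mathcal V,\mathcal E)$ is a simple undirected graph with $n\ge3$ vertices, $m$ edges, neighbor sets $\mathcal N_j$, and maximum degree $\Delta$. The complete graph on $\mathcal V$ is $\mathcal K$. The counterclockwise quarter turn of $\mathbb R^2$ is $J$, and $\mathbf e_1,\mathbf e_2$ is the standard basis. The Euclidean and operator norms are written $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$.

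## 2. Preliminaries

### 2.1. Problem formulation

A *configuration* $p$ in $\mathbb R^d$, $d\geq 2$, assigns distinct points $p_j$ to the vertices, and $(\mathcal G,p)$ is a *framework*. The configuration is *non-degenerate* if it affinely spans $\mathbb R^d$. Write
$$b_{ji}=b_{ji}(p)=\frac{p_i-p_j}{\|p_i-p_j\|}.$$
The *angles* of the framework are the cosines $b_{ji}^\top b_{jk}$ for distinct $i,k\in\mathcal N_j$. A configuration with the same angles is *equivalent* to $p$.

A *sensor network* $(\mathcal G,p,\mathcal A)$ is a framework in $\mathbb R^2$ with a set $\mathcal A$ of anchors, whose positions are known. The other vertices form the set $\mathcal F$ of followers. Sensor $j$ communicates with its neighbors and knows the local bearings
$$\beta_{ji}=Q_j^\top b_{ji},\qquad i\in\mathcal N_j,$$
where $Q_j\in \mathrm O(2)$ is unknown. This is the same information as the angles at $j$, since any unit vectors in $\mathbb R^2$ with the measured inner products have this form. The network is *angle localizable* if $p$ is the only equivalent planar configuration with the given anchor positions.

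The following two problems are posed in [11].

**Problem 1.** Characterize the angle localizable networks.

**Problem 2.** Design a distributed estimator that converges to $p$ on such networks.

### 2.2. Angle and distance rigidity

A configuration $q$ in $\mathbb R^D$ is *similar* to $p$ if $q_j=cQp_j+\xi$ for all $j$, where $c>0$ and $Q^\top Q=I_d$. Following [13, 14], a framework in $\mathbb R^d$ is:

- *angle fixable* if every equivalent configuration in $\mathbb R^d$ is similar to $p$;
- *globally angle rigid* (GAR) if every equivalent configuration in $\mathbb R^d$ is also equivalent to $p$ on $\mathcal K$, and *angle rigid* (AR) if this holds near $p$;
- *infinitesimally angle rigid* (IAR) if every velocity $v$ that preserves the cosines to first order is *trivial*, meaning $v_j=ap_j+\Omega p_j+\xi$ with $\Omega$ skew-symmetric.

The normalized *distance rigidity matrix* $R$ has one row for each edge $(j,i)$. That row has $b_{ji}^\top$ in the columns of $j$, has $b_{ij}^\top$ in the columns of $i$, and is zero elsewhere. A vector in $\ker R$ is a *flex*. The framework is *infinitesimally distance rigid* (IDR) if $p$ is non-degenerate and every flex has the form $u_j=\Omega p_j+\xi$ with $\Omega$ skew-symmetric.

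The framework $(\mathcal K,p)$ is IDR whenever $p$ is non-degenerate [1]. In the plane, IDR is equivalent to $\operatorname{rank}R=2n-3$; note that a collinear configuration has rank at most $n-1<2n-3$.

Every flex of an IDR framework satisfies
$$(p_i-p_j)^\top(u_i-u_j)=0\qquad\text{for all } i,j\in\mathcal V. \tag{2.1}$$
Consequently $\mathcal G$ is connected and the bearings at each vertex span $\mathbb R^d$. Otherwise, translating one component, or moving one vertex orthogonally to its edges, would violate (2.1).

## 3. Angle fixable frameworks and graphs

### 3.1. Angle fixability for arbitrary configurations

The first lemma shows that the angles of an IDR framework determine all its bearings.

**Lemma 3.1.** *Let $(\mathcal G,p)$ be IDR in $\mathbb R^d$ and let $D\ge d$. Suppose unit vectors $y_{ji}=-y_{ij}\in\mathbb R^D$, $(j,i)\in\mathcal E$, satisfy $y_{ji}^\top y_{jk}=b_{ji}^\top b_{jk}$ whenever $i,k\in\mathcal N_j$. Then there is one matrix $Q\in\mathbb R^{D\times d}$ with $Q^\top Q=I_d$ such that $y_{ji}=Qb_{ji}$ on every edge.*

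**Theorem 3.2.** *If $(\mathcal G,p)$ is IDR in $\mathbb R^d$, then every equivalent configuration in any $\mathbb R^D$, $D\ge d$, is similar to $p$.*

Both proofs are in Appendix A. Uniqueness across dimensions was previously obtained for planar bilateration orderings [13].

In the plane the converse also holds. Define the *cosine matrix* $C\in\mathbb R^{m\times m}$, indexed by edges, as follows. Its diagonal entries are $2$, the entry for edges $(j,i)$ and $(j,k)$ is the measured cosine $b_{ji}^\top b_{jk}$, and all other entries are $0$.

**Theorem 3.3.** *For every framework $(\mathcal G,p)$ in $\mathbb R^2$, the following are equivalent:*

1. *it is angle fixable;*
2. *it is IAR;*
3. *it is IDR;*
4. $\operatorname{rank}C=2n-3$.

*If $p$ is non-degenerate, these conditions are also equivalent to AR and to GAR.*

The proof is in Appendix B. The equivalence of 2 and 3, and the implication from 1 to 2, are known [13, 14]. The new implication, from 2 to 1, proves the conjecture in [10] and answers the first open question of [11]. It also shows that angle fixability of a rational planar framework is decidable in polynomial time.

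### 3.2. Angle fixable graphs and reduced angle sets

A *Laman graph* has $2n-3$ edges, and each of its subgraphs on $k\ge2$ vertices has at most $2k-3$ edges. A configuration is *generic* if its coordinates are algebraically independent over $\mathbb Q$. A graph has an IDR realization in the plane if and only if it has a spanning Laman subgraph, and then all its generic realizations are IDR [17]. Moreover, IDR is projectively invariant [7]. Theorem 3.3 therefore gives the following.

**Corollary 3.4.** *A framework in $\mathbb R^2$ on a Laman graph is angle fixable if and only if $\det C\ne0$. Angle fixability in $\mathbb R^2$ is preserved by every invertible projective transformation that keeps all vertices finite.*

The second open question of [11] concerns small angle sets. A set of angles *determines* $p$ if every planar configuration with the same values of these angles is similar to $p$.

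**Theorem 3.5.** *In the plane:*

1. *every angle fixable framework is determined by at most $5n-12$ of its angles;*
2. *every Laman graph has a set of $2n-3$ angles that determines all its generic configurations, and no set of fewer than $2n-4$ angles determines a generic configuration.*

The proof is in Appendix C. Part 2 adapts the cycle argument of [11] to a Hamiltonian cycle of the line graph.

### 3.3. Higher dimensions

Theorem 3.3 is specific to the plane.

**Theorem 3.6.** *Fix $d\ge3$. There are IAR frameworks in $\mathbb R^d$ that are not angle fixable. Deciding angle fixability is coNP-hard, even for IAR frameworks with rational coordinates.*

The proof, in Appendix D, is a subset-sum reduction in the spirit of [20].

## 4. Application to sensor network localization

### 4.1. Network characterization

The first setting is one in which the anchors can orient themselves.

**Assumption 4.1.** The set $\mathcal A$ is nonempty, and every anchor has two anchor neighbors that are not collinear with it.

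This includes the anchor triangle of [11] and the usual convention that non-collinear anchors are mutually adjacent. Under the assumption, anchor $j$ can compute $Q_j$ from the global and local bearings of those two neighbors.

Let $R_{\mathcal F}$ consist of the follower columns of $R$. Let $\mathcal G^+$ be $\mathcal G$ with all edges between anchors added.

**Theorem 4.2.** *Under Assumption 4.1, the following are equivalent:*

1. *the network is angle localizable;*
2. *$R_{\mathcal F}$ has full column rank;*
3. *$(\mathcal G^+,p)$ is IDR.*

This turns the fixability criterion of [13] into a rank test and solves Problem 1 under Assumption 4.1. Without some assumption, no polynomial-time criterion exists unless $\mathrm P=\mathrm{NP}$.

**Theorem 4.3.** *For unrestricted anchors, deciding angle localizability of a planar network with rational coordinates is coNP-hard, even when $\mathcal G$ is a tree.*

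Both theorems are proved in Appendix E.

### 4.2. Distributed localization algorithm

Let $L=R\operatorname{diag}(Q_j)$. This is the matrix $R$ with each $b_{ji}$ replaced by $\beta_{ji}$, so its entries are known to the sensors. Define
$$U_j=Q_j^\top\,[\,I_2\ \ Jp_j\,]\in\mathbb R^{2\times3}.$$
The columns of $U_j$ are two translations and one rotation, written in the frame of $j$. Hence the stacked matrix $U$ satisfies $LU=0$.

Each anchor holds $\hat U_j=U_j$. Each follower starts from an arbitrary $\hat U_j(0)$ and runs
$$\dot{\hat U}_j=-\sum_{i\in\mathcal N_j}\beta_{ji}\big(\beta_{ji}^\top\hat U_j+\beta_{ij}^\top\hat U_i\big). \tag{4.1}$$
Writing $\hat U_j=[\,\hat M_j\ \ \hat w_j\,]$ with $\hat M_j\in\mathbb R^{2\times2}$, it outputs
$$\hat p_j=J^\top\hat M_j^\top\hat w_j. \tag{4.2}$$
Neighbor $i$ transmits only the three numbers $\beta_{ij}^\top\hat U_i$. The flow is a matrix-weighted Laplacian flow, like that of [24], but it needs no global bearings. It uses no triangle, vertex ordering, or cycle decomposition.

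**Theorem 4.4.** *Let the network be angle localizable and satisfy Assumption 4.1. Let $\sigma>0$ be the least singular value of $R_{\mathcal F}$.*

1. *From every initial state, $\hat p_j-p_j$ and $\hat M_j^\top-Q_j$ are $O(e^{-\sigma^2t})$.*
2. *Choose units so that all $\|p_j\|\le1$. Suppose each $\beta_{ji}$ in (4.1) has a fixed error of norm at most $\varepsilon\le\sigma/\sqrt{8\Delta}$, while the anchors hold the exact $U_j$. Then, from every initial state, $\hat p$ converges exponentially to a limit satisfying*
$$\|\hat p(\infty)-p\|\le2\delta+\delta^2,\qquad \delta=\frac{2\varepsilon\sqrt{6\Delta n}}{\sigma}.$$

The proof is in Appendix F. This solves Problem 2 for all networks satisfying Assumption 4.1.

### 4.3. Anchors without orientation

If the framework is angle fixable, its shape can be computed without anchors. Choose any edge and label it $(1,2)$. Put $\nu_1=J\beta_{12}$ and $\nu_2=J\beta_{21}$. Consider the linear system in unknowns $W_j=[\,\tau_j\ r_j\ s_j\,]\in\mathbb R^{2\times3}$:
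$$LW=0,\qquad W_1=[\,\beta_{12}\ \ 0\ \ \nu_1\,],\qquad \nu_2^\top W_2=[\,0\ \ 1\ \ 0\,]. \tag{4.3}$$

**Lemma 4.5.** *If $(\mathcal G,p)$ is angle fixable in $\mathbb R^2$, then (4.3) has exactly one solution, and the configuration*
$$z_j=\Big(\tfrac12\big(1+\|r_j\|^2-\|s_j\|^2\big),\ -\tau_j^\top r_j\Big)^{\!\top} \tag{4.4}$$
*is similar to $p$.*

This gives a second protocol. Every sensor maintains $\hat W_j,\hat X_j\in\mathbb R^{2\times3}$. It computes $\hat z_j$ from $\hat W_j$ by (4.4), sets $\hat h_j=(\hat z_j^\top,1)^\top$, and runs
$$\begin{aligned}
\dot{\hat W}_j&=-\sum_{i\in\mathcal N_j}\beta_{ji}\big(\beta_{ji}^\top\hat W_j+\beta_{ij}^\top\hat W_i\big)-\Gamma_j,\\
\dot{\hat X}_j&=-\sum_{i\in\mathcal N_j}(\hat X_j-\hat X_i)-\chi_j(\hat X_j\hat h_j-p_j)\hat h_j^\top,\qquad \hat p_j=\hat X_j\hat h_j.
\end{aligned} \tag{4.5}$$
Here $\chi_j=1$ for anchors and $\chi_j=0$ for followers. The terms $\Gamma_j$ vanish except for
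$$\Gamma_1=\hat W_1-[\,\beta_{12}\ \ 0\ \ \nu_1\,],\qquad \Gamma_2=\nu_2\big(\nu_2^\top\hat W_2-[\,0\ \ 1\ \ 0\,]\big).$$

**Theorem 4.6.** *If $(\mathcal G,p)$ is angle fixable and there are three non-collinear anchors, adjacent or not, then under (4.5) every $\hat p_j$ converges exponentially to $p_j$ from every initial state.*

Lemma 4.5 and Theorem 4.6 are proved in Appendix G.

## 5. An illustrative example

The Laman graph $K_{3,3}$ has no triangle, is not planar, and has no bilateration ordering. It therefore lies outside the graph classes of the distributed convergence theorems in [11, 13].

A planar framework on $K_{3,3}$ is IDR exactly when its six points lie on no conic, degenerate conics included [3, 21]. By Theorem 3.3, this is also the exact condition for its 18 angles to fix its shape. A regular hexagon with its three long diagonals is thus not angle fixable. Five of its vertices lie on only one conic, so moving the sixth to any position off the circumcircle makes the framework angle fixable. Protocol (4.5) then localizes it from any three non-collinear anchors.

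## 6. Conclusions and future work

In the plane, unsigned angles determine a framework exactly when it is infinitesimally rigid, and one linear system recovers its shape. This yields an exact localizability test and globally convergent protocols on general graphs. The hardness results show that the restrictions on dimension and anchors cannot simply be dropped.

Two questions are not settled here. One is to characterize the arbitrary subsets of angles that determine a generic framework globally. The other is to decide when $2n-4$ angles suffice in Theorem 3.5.

## Appendix A. Proofs of Lemma 3.1 and Theorem 3.2

*Proof of Lemma 3.1.* At vertex $j$, the families $(y_{ji})_{i\in\mathcal N_j}$ and $(b_{ji})_{i\in\mathcal N_j}$ have the same Gram matrix, and the second spans $\mathbb R^d$. Hence $y_{ji}=Q_jb_{ji}$ for some $Q_j\in\mathbb R^{D\times d}$ with $Q_j^\top Q_j=I_d$.

Fix $t\in\mathbb R^D$ and put $u_j=Q_j^\top t$. On every edge,
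$$b_{ji}^\top u_j+b_{ij}^\top u_i=(y_{ji}+y_{ij})^\top t=0,$$
so $u$ is a flex. Since $t$ is arbitrary, (2.1) gives
$$Q_i(p_i-p_j)=Q_j(p_i-p_j)\qquad\text{for all } i,j\in\mathcal V. \tag{A.1}$$

Take any vertices $i,j,k$, and put $x=p_j-p_i$ and $x'=p_k-p_i$. By (A.1),
$$Q_jx=Q_ix,\qquad Q_kx'=Q_ix',\qquad Q_j(x'-x)=Q_k(x'-x).$$
These equations give
$$w:=Q_jx'-Q_ix'=Q_ix-Q_kx.$$
Using $Q_ix'=Q_kx'$ again,
$$w^\top Q_ix'=(Q_ix)^\top Q_ix'-(Q_kx)^\top Q_kx'=0.$$
Therefore
$$\|x'\|^2=\|Q_jx'\|^2=\|Q_ix'+w\|^2=\|x'\|^2+\|w\|^2,$$
and $w=0$. Thus $Q_i$ and $Q_j$ agree on every vector $p_k-p_i$. These vectors span $\mathbb R^d$, so $Q_i=Q_j$. ∎

*Proof of Theorem 3.2.* Let $q$ be equivalent to $p$. By Lemma 3.1, $b_{ji}(q)=Qb_{ji}(p)$ on every edge. Since $\mathcal G$ is connected, $q_j=Qv_j+\xi$ for some $v_j\in\mathbb R^d$. On every edge, $v_i-v_j$ is a positive multiple of $p_i-p_j$.

For each skew-symmetric $\Omega$, the vector $(\Omega v_j)_j$ is then a flex. By (2.1), $(p_i-p_j)^\top\Omega(v_i-v_j)=0$ for all pairs $i,j$ and all such $\Omega$. Hence $v_i-v_j=c_{ij}(p_i-p_j)$ for all pairs.

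The three scalars of a non-collinear triple are equal. If $i,j,k$ are collinear, a vertex $l$ off their line gives $c_{ij}=c_{il}=c_{ik}$. So all the scalars equal one number $c$, which is positive because it is positive on an edge. Thus $q$ is similar to $p$. ∎

## Appendix B. Proof of Theorem 3.3

Direct multiplication gives $C=RR^\top$, so 3 and 4 are equivalent. Theorem 3.2 shows that 3 implies 1. By definition, 1 implies GAR, and GAR implies AR.

The rest uses the classical quarter-turn correspondence between flexes and parallel redrawings [22]. Under a velocity $v$, the edge $e=(j,i)$ turns at the rate
$$\rho_e(v)=\frac{(Jb_{ji})^\top(v_i-v_j)}{\|p_i-p_j\|}.$$
For $e=(j,i)$ and $f=(j,k)$, the derivative of their cosine is
$$(\rho_e-\rho_f)\,(Jb_{ji})^\top b_{jk}. \tag{B.1}$$
All rates $\rho_e(Ju)$ vanish exactly when $u$ is a flex. The trivial velocity $v_j=ap_j+\gamma Jp_j+\xi$ has all rates equal to $\gamma$.

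*3 implies 2.* Let $v$ preserve the cosines to first order. Each vertex has two nonparallel edges, so (B.1) forces all rates at that vertex to agree. By connectivity they have a common value $\gamma$. Then $v-\gamma Jp$ has the form $Ju$ for a flex $u$. By IDR, $v$ is trivial.

*Claim: if $Ju$ is trivial for every flex $u$, then 3 holds.* The graph must have an edge, since otherwise the flexes would form a space of dimension $2n>4$. For a flex $u$, write $Ju_j=ap_j+\gamma Jp_j+\xi$. The rate of any edge gives $\gamma=0$. Hence $\dim\ker R\le3$, which proves the claim.

*2 implies 3.* By (B.1), $Ju$ preserves the cosines to first order for every flex $u$. Apply the claim.

*1 implies 3.* Let $u$ be a flex. For small $\varepsilon>0$, the configuration $q=p+\varepsilon Ju$ has the same edge bearings as $p$, so it is similar to $p$. The similarity can be taken to preserve orientation. Indeed, if $p$ is non-degenerate, a non-collinear triple keeps its orientation for small $\varepsilon$. If $p$ is collinear, the similarity may be composed with the reflection in its line. Hence $Ju=(q-p)/\varepsilon$ is trivial, and the claim applies.

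*AR implies 3 for non-degenerate $p$.* For small $\varepsilon$, the same $q$ is equivalent to $p$ on $\mathcal K$. It is similar to $p$ by Theorem 3.2 applied to $\mathcal K$. Conclude as in the previous paragraph. ∎

## Appendix C. Proof of Theorem 3.5

*Part 1.* By Theorem 3.3, there are $2n-3$ edges forming an IDR spanning subframework. At each vertex $j$ of it, choose two nonparallel edges. Take the angle between them and the angles from each other edge to both. In the plane these $2\deg(j)-3$ angles determine all angles of the subframework at $j$. Their total number is $4(2n-3)-3n=5n-12$, and Theorem 3.2 applies.

*Part 2.* A Laman graph is a union of two forests [18], so it is one edge short of having two edge-disjoint spanning trees. It also has no bridge. Catlin's theorem [5] states that a connected graph with these two properties has a spanning closed trail. A graph with at least three edges and a closed trail meeting every edge has a Hamiltonian line graph [9].

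The edges can therefore be ordered cyclically as $f_1,\dots,f_m$, with consecutive edges adjacent. Take the $m=2n-3$ angles between consecutive edges.

Let $p$ be generic and let $q$ have the same values of these angles. Let $\phi_k$ and $\phi_k'$ be the directions of $f_k$ modulo $\pi$ in $p$ and $q$. There are signs $\kappa_k$ with
$$\phi'_{k+1}-\phi'_k=\kappa_k(\phi_{k+1}-\phi_k)\pmod\pi.$$
Summing around the cycle gives $\sum_k(\kappa_{k-1}-\kappa_k)\phi_k=0 \pmod\pi$. If $\zeta_k\in\mathbb C$ is the edge vector of $f_k$ in $p$, this says
$$\prod_k(\zeta_k/\bar\zeta_k)^{\kappa_{k-1}-\kappa_k}=1.$$
By genericity, this is an identity of rational functions. The linear forms $\zeta_k,\bar\zeta_k$ are pairwise nonproportional, so every exponent vanishes and all the signs agree.

After an orthogonal transformation, every edge of $q$ is thus parallel to the corresponding edge of $p$. Then $(Jq_j)_j$ is a flex of the IDR framework $(\mathcal G,p)$. Hence $q_j=cp_j+\xi$ with $c\ne0$, and $q$ is similar to $p$.

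Finally, the Jacobian of any set of angles has constant rank near a generic point. With fewer than $2n-4$ angles, the level set there has dimension greater than $4$, the dimension of the similarity class. ∎

## Appendix D. Proof of Theorem 3.6

It is NP-complete to decide whether given integers $a_1,\dots,a_N$ have a nonempty subfamily with sum zero; this is a form of Subset Sum [8]. Put
$$M=1+\sum_k|a_k|,\qquad h_{2k-1}=3^kM,\qquad h_{2k}=3^kM+a_k.$$
For $1\le s\le 2N$, let $\Pi_s$ be the hyperplane $x_d=h_s$, and let $H_s$ be the reflection in it.

*Construction.* Fix a non-degenerate simplex with $d$ rational vertices in $\mathbb R^{d-1}$. Lift it, together with the lines through its edges, to each $\Pi_s$. Since $d\ge3$, each simplex vertex lies on at least two of these lines.

Form vertex sets $B_0,\dots,B_{2N-1}$, with $B_{2N}=B_0$. On each lifted line in $\Pi_s$, place one new vertex of $B_{s-1}$ and one new vertex of $B_s$, and join them. Add $d+1$ affinely independent points to each $B_s$, and make each $B_s$ a complete graph. Choose all points rational, of polynomial size, and with distinct projections to $\mathbb R^{d-1}$.

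*The framework is IAR.* Let $v$ preserve the cosines to first order. By the law of sines, the three sides of each non-collinear triple in $B_s$ have the same logarithmic rate of change. As in Appendix A, this rate is common to all pairs in $B_s$. Subtracting a dilation leaves a flex of $B_s$. So $v$ agrees on $B_s$ with a field $g_s(x)=\lambda_sx+\Omega_sx+\xi_s$, where $\Omega_s$ is skew-symmetric.

Consider an edge from $j\in B_{s-1}$ to $i\in B_s$ with bearing $b$. The edges within each set span $\mathbb R^d$ at each of its vertices. The angles at the two endpoints therefore force
$$\dot b=\Omega_{s-1}b=\Omega_sb.$$
For $g=g_s-g_{s-1}$, it follows that $g(p_i)$ is parallel to $b$, and that the linear part of $g$ maps $b$ to a multiple of $b$. Thus $g$ is tangent to the whole line of this edge. Consequently $g$ vanishes at the $d$ simplex vertices in $\Pi_s$.

The linear part of $g$ then vanishes on a hyperplane. Its scalar part is zero, and its skew-symmetric part has rank at most one, so it is zero too. Hence all $g_s$ coincide.

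*Equivalent configurations.* Let $q$ be equivalent to $p$. By Theorem 3.2, $q$ is the image of $p$ under a similarity $S_s$ on each $B_s$, with $S_{2N}=S_0$. Normalize $S_0=\mathrm{id}$.

Consider an edge between $B_{s-1}$ and $B_s$ on a lifted line $\ell$. The angles at its endpoints show that its line in $q$ is both $S_{s-1}(\ell)$ and $S_s(\ell)$. So $S_{s-1}^{-1}S_s$ preserves all the lifted lines in $\Pi_s$ and fixes the simplex vertices. It is therefore the identity or $H_s$. The ordered product of the selected reflections must be the identity.

Conversely, any selection with this product defines an equivalent configuration. Indeed, each vertex of $B_s$ and all its neighbors are moved by $S_s$, and the points remain distinct because their projections do not change. The configuration is similar to $p$ only for the empty selection, since each $B_s$ is non-degenerate.

*Arithmetic.* The product is the identity exactly when an even number of reflections is selected and the alternating sum of their heights is zero. Suppose that exactly one of $H_{2k-1},H_{2k}$ is selected for some $k$, and take the largest such $k$. The alternating sum then has absolute value at least
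$$3^kM-\sum_{l<k}3^lM-\sum_l|a_l|>0.$$
So only whole pairs can be selected. For a set $I$ of pairs, the alternating sum is $\pm\sum_{k\in I}a_k$.

The framework is therefore angle fixable exactly when no nonempty subfamily has sum zero. ∎

## Appendix E. Proofs of Theorems 4.2 and 4.3

*Proof of Theorem 4.2.* The complete framework on the anchors is IDR. Hence every flex of $\mathcal G^+$ is the sum of an infinitesimal isometry and a flex of $\mathcal G$ that vanishes on $\mathcal A$. Conversely, every flex of $\mathcal G$ vanishing on $\mathcal A$ is a flex of $\mathcal G^+$, and it is an infinitesimal isometry only if it is zero. Thus 2 and 3 are equivalent.

If a nonzero flex $u$ vanishes on $\mathcal A$, then $p+\varepsilon Ju$ is a second solution for small $\varepsilon$. Thus 1 implies 2.

Assume 3, and let $q$ be equivalent to $p$ with the same anchor positions. At each anchor, two independent bearings agree in $p$ and $q$, so the angles force all bearings at that anchor to agree. Hence $q$ is equivalent to $p$ on $\mathcal G^+$. By Theorem 3.2 it is similar to $p$. The similarity fixes three non-collinear points, so $q=p$. ∎

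*Proof of Theorem 4.3.* We reduce from Exact Cover [8], with ground set $\{1,\dots,M\}$ and nonempty sets. Let $v_1,\dots,v_{K-1}$ be the indicator vectors of the sets, and let $v_K=-(1,\dots,1)$. An exact cover exists exactly when a nonempty subfamily of these vectors has sum zero.

Put
$$B=100K,\qquad \alpha_l=2\arctan B^{-l},\qquad \varepsilon_k=\sum_l v_{kl}\,\alpha_l.$$
Then $B^{-l}\le\alpha_l\le2B^{-l}$, which gives $\sum_k|\varepsilon_k|<0.03$. In a nonzero integer combination of the $\alpha_l$ with coefficients bounded by $K$, the first nonzero term exceeds all the others together. Hence every $\varepsilon_k$ is nonzero, and
$$\sum_{k\in I}\varepsilon_k=0\iff\sum_{k\in I}v_k=0.$$

Place anchors $a_k=(k,0)$ for $0\le k\le K+1$. For $1\le k\le K+1$, join a follower $x_k$ to $a_{k-1}$ and $a_k$. Join $a_0$ to further anchors at $(-1,0)$ and $(-1,1)$. Join $a_{K+1}$ to further anchors at $(K+2,0)$ and $(K+2,1)$. The graph is a tree.

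For $\kappa\in\{\pm1\}^K$, define
$$\phi_k(\kappa)=(-1)^{k-1}\frac\pi4+\sum_{l<k}\kappa_l\varepsilon_l.$$
Let $p(\kappa)$ place $x_k$ at the foot of the perpendicular from $a_k$ to the ray that leaves $a_{k-1}$ in direction $\phi_k(\kappa)$. Distinct $\kappa$ give distinct configurations.

The instance is $p=p(1,\dots,1)$. Its coordinates are rational and of polynomial size, because the sines and cosines of the $\alpha_l$ are.

In $p(\kappa)$, the angle at each follower is $\pi/2$. The direction from $x_k$ to $a_k$ is $(-1)^k\pi/4+\sum_{l<k}\kappa_l\varepsilon_l$. So the angle at $a_k$ is $\pi-|\varepsilon_k|$ for $1\le k\le K$, independently of $\kappa$.

In any solution, the angles at $a_0$ fix the direction toward $x_1$. The right angle at $x_k$ then fixes its position, and the angle at $a_k$ fixes the next direction up to a sign. By induction, the solution is some $p(\kappa)$.

The angles at $a_{K+1}$ agree with those of $p$ exactly when $\sum_k\kappa_k\varepsilon_k=\sum_k\varepsilon_k$. This says that $\sum_{k:\,\kappa_k=-1}\varepsilon_k=0$. The network is therefore localizable exactly when no exact cover exists. ∎

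## Appendix F. Proof of Theorem 4.4

The follower block $L_{\mathcal F}$ has the same singular values as $R_{\mathcal F}$, and $\sigma>0$ by Theorem 4.2. Let $E=\hat U_{\mathcal F}-U_{\mathcal F}$. Since $LU=0$, (4.1) becomes
$$\dot E=-L_{\mathcal F}^\top L_{\mathcal F}E.$$
Thus $\|E(t)\|_F\le e^{-\sigma^2t}\|E(0)\|_F$. At $\hat U_j=U_j$ we have $\hat M_j^\top=Q_j$, and (4.2) gives $J^\top Q_jQ_j^\top Jp_j=p_j$. The outputs are polynomial in $\hat U_j$, which proves part 1.

With measurement errors, the matrix is $\tilde L=L+N$. For every $u$,
$$\|Nu\|^2\le\sum_{(j,i)\in\mathcal E}2\varepsilon^2\big(\|u_j\|^2+\|u_i\|^2\big)\le2\Delta\varepsilon^2\|u\|^2.$$
Hence $\|N\|\le\varepsilon\sqrt{2\Delta}\le\sigma/2$, and the least singular value of $\tilde L_{\mathcal F}$ is at least $\sigma/2$. The error equation is
$$\dot E=-\tilde L_{\mathcal F}^\top(\tilde L_{\mathcal F}E+NU).$$
Its solutions converge exponentially to $E_\infty=-\tilde L_{\mathcal F}^{\dagger}NU$, where $\dagger$ denotes the pseudoinverse. Since $\|U\|_F^2\le3n$, we have $\|E_\infty\|_F\le\delta$.

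Let $\delta_j$ be the Frobenius norm of block $j$ of $E_\infty$. Expanding (4.2), with $\|Q_j\|=1$ and $\|p_j\|\le1$, gives $\|\hat p_j(\infty)-p_j\|\le2\delta_j+\delta_j^2$. Part 2 follows from $\sum_j\delta_j^2\le\delta^2$. ∎

## Appendix G. Proofs of Lemma 4.5 and Theorem 4.6

*Proof of Lemma 4.5.* Change the global coordinates by a similarity, reflecting if necessary, so that
$$p_1=0,\qquad p_2=\mathbf e_1,\qquad Q_2\nu_2=\mathbf e_2.$$
This does not change the local bearings. We then have $Q_1\beta_{12}=\mathbf e_1$ and $Q_1\nu_1=\kappa\mathbf e_2$ for some sign $\kappa$.

By Theorem 3.3, $LW=0$ holds exactly when each column of $(Q_jW_j)_j$ has the form $\xi+\omega Jp_j$. Such a column has value $\xi$ at vertex 1 and second component $\mathbf e_2^\top\xi+\omega$ at vertex 2. The remaining equations of (4.3) therefore have the unique solution
$$Q_j\tau_j=\mathbf e_1,\qquad Q_jr_j=Jp_j,\qquad Q_js_j=-\kappa J(p_j-\mathbf e_1).$$
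For $p_j=(x,y)^\top$, this gives $\|r_j\|^2-\|s_j\|^2=2x-1$ and $\tau_j^\top r_j=-y$. So $z_j=p_j$ in these coordinates. ∎

*Proof of Theorem 4.6.* The first line of (4.5) is the least-squares gradient flow of (4.3). That system has a unique solution, so $\hat W\to W$ exponentially. Hence $\hat h_j\to h_j=(z_j^\top,1)^\top$ exponentially.

By Lemma 4.5, there is $X\in\mathbb R^{2\times3}$ with $Xh_j=p_j$ for all $j$. The errors $E_j=\hat X_j-X$ satisfy
$$\dot E_j=-\sum_{i\in\mathcal N_j}(E_j-E_i)-\chi_jE_j\hat h_j\hat h_j^\top-\chi_jX(\hat h_j-h_j)\hat h_j^\top.$$
Since $\mathcal G$ is connected and the anchor vectors $h_j$ span $\mathbb R^3$, there is $\mu>0$ with
$$\sum_{(j,i)\in\mathcal E}\|E_j-E_i\|_F^2+\sum_{j\in\mathcal A}\|E_jh_j\|^2\ge\mu\|E\|_F^2.$$
Therefore, for some $c,\lambda>0$,
$$\frac12\frac{d}{dt}\|E\|_F^2\le-(\mu-ce^{-\lambda t})\|E\|_F^2+ce^{-\lambda t}\|E\|_F.$$
Grönwall's inequality shows that $E\to0$ exponentially. Hence $\hat p_j=\hat X_j\hat h_j\to p_j$ exponentially. ∎
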